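\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\sloppy
\title{Every infinite countable group has a free action disjoint from all ergodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countably infinite group has a free measure-preserving action which is disjoint from all of its ergodic actions. This answers a question of Glasner and Weiss. It follows that every such group has continuum many jointly disjoint free weakly mixing actions, and that each of its ergodic actions is disjoint from some free weakly mixing one. For a non-amenable group, our examples are uniformly mixing and have countable Lebesgue spectrum. Finally, we show that, over any countable group, disjointness from Bernoulli shifts is preserved by joinings.
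\end{abstract}

\section{Introduction}

Two measure-preserving actions of a countable group $G$ are disjoint, in the sense of Furstenberg \cite{Fu}, if product measure is their only joining. For $G=\mathbb Z$ disjoint pairs are abundant:
\begin{enumerate}[(i)]
\item every system of zero entropy is disjoint from every Bernoulli shift \cite{Fu};
\item every ergodic automorphism is disjoint from a generic one \cite{dJ}.
\end{enumerate}
The class $Erg(G)^\perp$ of systems disjoint from all ergodic systems records this abundance. It always contains the identities, that is, the trivial actions. For $G=\mathbb Z$ it contains much more, and Berk, G\'orska and de la Rue \cite{BGR} determined its multipliers, showed that it is closed under products, and found in it a characteristic class larger than that of the identities. G\'orska, Lema\'nczyk and de la Rue \cite{GLR} proved that an automorphism belongs to $Erg(\mathbb Z)^\perp$ exactly when almost all pairs of its ergodic components are disjoint.

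Glasner and Weiss \cite{GW} extended this criterion, and the product theorem, to all countable groups. They produced non-identity elements of $Erg(G)^\perp$ for infinite amenable groups and for the free group $F_2$, and asked whether such elements exist for every countably infinite group \cite[Section~5]{GW}. The difficulty is to find any disjoint actions at all. The argument for amenable groups rests on the density of the conjugacy class of a free ergodic action, which fails for every non-amenable group. The example for $F_2$ consists of rotations, and a general group has no non-trivial finite-dimensional unitary representation. Our main result gives a positive answer.

\begin{theorem}\label{t:main}
For every countably infinite group $G$, the class $Erg(G)^\perp$ contains a free system whose ergodic components are weakly mixing.
\end{theorem}

The new case is that of non-amenable groups, for which we prove more. Uniform mixing is recalled in Subsection~\ref{ss:ent}. It implies mixing of all orders.

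\begin{theorem}\label{t:family}
Let $G$ be a countable non-amenable group. There are a compact metric $G$-space $\Omega$, a compact metric space $\Theta$ with a fully supported probability measure $P$, and a continuous map $\theta\mapsto\mu_\theta$ from $\Theta$ to the invariant probability measures on $\Omega$, such that the systems $X_\theta=(\Omega,\mu_\theta)$ have the following properties.
\begin{enumerate}[(a)]
\item Every $X_\theta$ is free and uniformly mixing, and has countable Lebesgue spectrum.
\item If $Y$ is any ergodic system, then $X_\theta\perp Y$ for $P$-a.e.\ $\theta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Let $G$ be a countably infinite group.
\begin{enumerate}[(a)]
\item Every ergodic system is disjoint from some free weakly mixing system.
\item There is a jointly disjoint family of continuum many free weakly mixing systems.
\item $G$ is non-amenable if and only if it has two disjoint free uniformly mixing systems.
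\end{enumerate}
\end{corollary}

Parts (a) and (b) are the measure-theoretic counterparts of theorems of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} on minimal flows.

Part (a) is of interest already when the given system is Bernoulli. Bowen \cite{Bo} listed five strengthenings of zero entropy, among them zero naive entropy and disjointness from all Bernoulli shifts, and asked whether they are equivalent. He obtained actions of zero naive entropy for groups with property MD and for certain direct products. As far as we know, it was open whether every infinite group has a free ergodic action with any one of the five properties. Theorem~\ref{t:family} gives, for every non-amenable group, actions which are disjoint from all Bernoulli shifts although every non-trivial partition has positive naive entropy. In Section~\ref{s:mult} we show that disjointness from Bernoulli shifts passes to joinings. Combined with Seward's factor theorem \cite{Se}, this gives for every infinite group a free ergodic action such that all free ergodic factors of its self-joinings have zero Rokhlin entropy.

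Let us describe the construction. Suppose that, around a typical point, a process shows one of $e^{o(K)}$ patterns on one of $e^{o(K)}$ configurations of $K$ far-apart windows. If the configurations were drawn at random, then by Hoeffding's inequality the process can hardly correlate with an ergodic system fixed in advance. We force this behaviour at infinitely many scales by linear relations over $\F_2$. These relations are heavily overdetermined, and we must prevent them from killing the process. We let an auxiliary random field choose the configuration used at each site, and Kesten's criterion shows that the chosen configurations form almost no cycles. The auxiliary fields must in turn obey the relations of all larger scales, so they are far from independent. The key point is that they keep almost full entropy on every \emph{connected} set, which suffices for counting cycles.

The relations are those of a Tanner code \cite{Ta}. Section~\ref{s:lin} is a linear analogue of graded small cancellation \cite{Ol}, and the use of the spectral radius to control random relations is familiar from random groups \cite{Gr}. Random forests were used as a substitute for free subgroups by Gaboriau and Lyons \cite{GL}. Constructing a system with random parameters goes back to Ornstein \cite{Or}, and Ryzhikov \cite{Ry} derives disjointness from low complexity along prescribed finite sets. The ``lists of configurations'' above replace such prescribed sets.

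\section{Preliminaries}

\subsection{Systems and joinings}
A \emph{system} is a measure-preserving action of $G$ on a standard probability space. A \emph{joining} of a family of systems is an invariant measure on their product with the given marginals. The family is \emph{jointly disjoint} if product measure is its only joining. For two systems we then write $X\perp Y$. For a class $\mathcal A$ of systems, $\mathcal A^\perp$ consists of the systems disjoint from all members of $\mathcal A$. A system has \emph{countable Lebesgue spectrum} if its Koopman representation on $L^2_0$ is the countably infinite multiple of the left regular representation $\lambda_G$. The group acts on functions on $G$ by $(gx)(h)=x(g^{-1}h)$.

\subsection{Entropy and uniform mixing}\label{ss:ent}
Fix a left-invariant integer-valued metric $d$ on $G$ with finite balls, and let $B(r)$ be the closed ball of radius $r$ about $1$. A set is \emph{$r$-separated} if its distinct points are at distance more than $r$. It is \emph{$r$-connected} if the graph joining its points at distance at most $r$ is connected.

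Entropy is measured in bits. For a finite partition $\alpha$ and a finite set $A\subset G$, put $\alpha^A=\bigvee_{g\in A}g\alpha$. The \emph{naive entropy} of $\alpha$ is $\inf_A H(\alpha^A)/|A|$. A system is \emph{uniformly mixing} (see \cite{RW}) if for every $\alpha$ and $\ep>0$ there is $r$ such that
\[
H(\alpha^A)\ge |A|\,(H(\alpha)-\ep)\quad\text{for all finite $r$-separated }A.
\]
Every finite set has an $r$-separated subset of proportion at least $1/|B(r)|$. Hence, in a uniformly mixing system, every non-trivial partition has positive naive entropy.

\subsection{Two random walks}\label{ss:rw}
For a probability measure $\nu$ on $G$ let $\|\nu\|$ be the norm of $\lambda_G(\nu)$. This norm is submultiplicative under convolution and is unchanged by translations and inversion. Moreover,
\begin{equation}\label{e:norm}
\nu(\{1\})\le\|\nu\|,\qquad \sum_{h\in A}\nu(h^{-1}A)\le\|\nu\|\,|A|\quad(A\subset G\text{ finite}).
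\end{equation}
Write $\F=\F_2$. If $G$ is non-amenable, Kesten's theorem \cite{Kes} gives a finitely supported $\nu$ with $\|\nu\|<1$, and we may take its weights dyadic. Thus there are $p\ge1$ and $0<\delta<1$ such that some map $\F^p\to G$ has a distribution of norm at most $2^{-2p\delta}$. Multiplying $q$ independent copies, we get maps
\begin{equation}\label{e:kesten}
\sigma^{(q)}:\F^{pq}\to G\quad\text{whose distribution has norm at most }2^{-2pq\delta}.
\end{equation}

We also fix finitely supported probability measures $\rho_j$ on $G$ such that, in every ergodic system $Y$,
\begin{equation}\label{e:mean}
\sum_\tau\rho_j(\tau)\,\varphi(\tau^{-1}\,\cdot\,)\longrightarrow\int\varphi\quad\text{in }L^2(Y)\quad\text{for all }\varphi\in L^2(Y).
\end{equation}
To obtain them, take the Ces\`aro averages of the convolution powers of a symmetric measure of full support, apply the mean ergodic theorem, and approximate in total variation.

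\section{Relations along an acyclic family do not collapse}\label{s:lin}

For $A\subset G$ let $\F[A]$ be the space of finitely supported functions $G\to\F$ with support in $A$, and write $|w|=|\supp w|$. Consider a set $\cR\subset\F[G]$, whose elements we call \emph{relators}, and let $W$ be its span. We say that $\cR$ is \emph{$C$-tame}, where $C\ge1$, if the support of each relator has diameter at most $C$ and each $w\in W$ is a sum of at most $C|w|$ relators. The empty set is $1$-tame.

\begin{lemma}\label{l:tame}
Let $\cR$ be $C$-tame and $w\in W$.
\begin{enumerate}[(a)]
\item $w$ is a sum of relators supported within distance $C^2|w|$ of $\supp w$.
\item Let $r\ge \ell+C$ and let $S$ be $3r$-separated. Suppose that, for every $h\in S$, the function $w$ vanishes on $hB(r)\setminus hB(\ell)$ and $w\one_{hB(\ell)}\notin W$. Then $|S|\le C^2|w|/(r-\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
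Take a shortest expression of $w$ as a sum of relators.

(a) Call two of these relators adjacent if their supports meet. A connected component whose supports avoid $\supp w$ sums to zero and could be omitted. So every component meets $\supp w$, and its union of supports has diameter at most $C\cdot C|w|$.

(b) Let $h\in S$ and $\ell\le i<r$. Some relator in the expression meets both $hB(i)$ and its complement, for otherwise $w\one_{hB(\ell)}=w\one_{hB(i)}$ would be a sum of relators. A given relator does this for at most one $h$ and at most $C$ integers $i$. Hence $|S|(r-\ell)\le C\cdot C|w|$.
\end{proof}

\begin{lemma}\label{l:count}
Let $V$ be a subspace of a direct sum of $\F$-vector spaces of dimension at most $e$. If every element of $V$ has at most $m$ non-zero blocks, then $\dim V\le 2me$.
\end{lemma}
\begin{proof}
We may assume $V$ finite. A block which does not vanish identically on $V$ is non-zero for at least half of the elements of $V$. So there are at most $2m$ such blocks.
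\end{proof}

\begin{lemma}\label{l:split}
Given $C$, $E=B(\ell)$ and $\eta>0$, there is $r$ such that, for every $C$-tame $\cR$ and every finite $r$-separated $A$,
\[
\dim(W\cap\F[AE])\le\sum_{g\in A}\dim(W\cap\F[gE])+\eta|A|.
\]
\end{lemma}
\begin{proof}
Let $A$ be $3r$-separated, with $r\ge\ell+C$. The quotient of $W\cap\F[AE]$ by $\bigoplus_g(W\cap\F[gE])$ embeds in $\bigoplus_g\F[gE]/(W\cap\F[gE])$. By Lemma~\ref{l:tame}(b), each of its elements has at most $C^2|E||A|/(r-\ell)$ non-zero blocks. Apply Lemma~\ref{l:count} and take $r$ large.
\end{proof}

We now add relators. Consider a family of \emph{edges}, indexed by a set $\mathcal G$. The edge $g\in\mathcal G$ has $K$ \emph{ports} $(g,a)$, $1\le a\le K$, located at points $h_{g,a}\in G$. An \emph{$r$-cycle} of length $m\ge1$ consists of distinct edges $g_i$ and indices $a_i\ne b_i$, for $i\in\mathbb Z/m\mathbb Z$, such that
\[
d(h_{g_i,b_i},h_{g_{i+1},a_{i+1}})\le r\quad\text{for all }i.
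\]
Let $\cR$ be $C$-tame with span $W$, let $E=B(\ell)$, and assume that the ports of each edge lie in a ball of radius $t$. Suppose that each edge $g$ carries a linear space $\cC_g$ of arrays $c=(c_a)_{a\le K}$, with $c_a\in\F[h_{g,a}E]$, such that:
\begin{itemize}
\item[(R1)] a non-zero array has at least eight non-zero blocks $c_a$;
\item[(R2)] a non-zero block never belongs to $W$.
\end{itemize}
Let $\cR'$ be obtained by adding to $\cR$ all the sums $\sum_ac_a$, with $c\in\cC_g$ and $g\in\mathcal G$. Let $W'$ be its span. For finite $A\subset G$ put
\[
\Delta(A)=\dim(W'\cap\F[A])-\dim(W\cap\F[A]).
\]
Let $Z_r(A)$ be the number of triples $(g,a,b)$ with $a\ne b$ and $h_{g,a},h_{g,b}\in AB(r)$.

\begin{proposition}\label{p:key}
Given $C,\ell,R$ and $\eta>0$, there is $r$, independent of $K$ and $t$, such that the following hold whenever the family has no $r$-cycle.
\begin{enumerate}[(a)]
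\item $\cR'$ is $C'$-tame, where $C'$ depends only on $C,\ell,t$.
\item If $A$ is covered by $N$ balls of radius $R$, then $\Delta(A)\le6N|E|$. If $N\le2$, then $\Delta(A)=0$.
\item $\Delta(A)\le2|E|\,(2Z_r(A)+\eta|A|)$ for every finite $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $\eta\le1/|B(R)|$. Choose $r_0\ge\ell+C$ with
\[
\frac{C^2}{r_0-\ell}\le\min\Big(\frac\eta2,\frac1{8|E|}\Big),
\]
and put $r=2R+6r_0$. Consider a finite set $\cS$ of edges, non-zero arrays $c_g\in\cC_g$ for $g\in\cS$, and $w\in\F[A]$ such that
\begin{equation}\label{e:wprime}
w':=w+\sum_{g\in\cS}\sum_ac_{g,a}\in W.
\end{equation}
Call a port $(g,a)$ \emph{active} if $g\in\cS$ and $c_{g,a}\ne0$. Let $m$ be the number of active ports. By (R1), $|\cS|\le m/8$. We are going to bound $m$.

Let $Q_1,\dots,Q_n$ be disjoint sets of active ports, each located in a set of diameter at most $r$. Join $g\in\cS$ to $Q_i$ once for each port of $g$ in $Q_i$. A cycle in this bipartite multigraph would give an $r$-cycle. So the multigraph is a forest, and
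\begin{equation}\label{e:forest}
\sum_i|Q_i|\le n+|\cS|.
\end{equation}

Let $m_A$ be the number of active ports within distance $3r_0$ of $A$. Let $m'$ be the number of those within distance $3r_0$ of another active port, and $m''$ the number of those which are of neither kind. The vertices of a finite graph without isolated vertices can be partitioned into stars with at least two vertices each. So the ports counted by $m'$ split into sets of size at least two and diameter at most $6r_0$. By \eqref{e:forest}, $m'\le m'/2+|\cS|$, that is, $m'\le2|\cS|$.

If $(g,a)$ is counted by $m''$, then the restriction of $w'$ to $h_{g,a}B(r_0)$ is $c_{g,a}$, which is not in $W$ by (R2). Since $|w'|\le|A|+m|E|$, Lemma~\ref{l:tame}(b) gives $m''\le\eta|A|/2+m/8$. Altogether,
\[
m\le(m_A-|\cS|)+3|\cS|+\frac m8+\frac{\eta|A|}2\le(m_A-|\cS|)+\frac m2+\frac{\eta|A|}2,
\]
whence
\begin{equation}\label{e:m}
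m\le2(m_A-|\cS|)+\eta|A|.
\end{equation}

An edge with $n$ active ports near $A$ contributes $n-1\le n(n-1)$ to $m_A-|\cS|$. Therefore $m\le2Z_r(A)+\eta|A|$. If $A$ is covered by $N$ balls of radius $R$, then the ports counted by $m_A$ split into $N$ sets of diameter at most $r$. So $m_A-|\cS|\le N$ by \eqref{e:forest}. As $\eta|A|\le N$, we get $m\le3N$. For $N\le2$ this forces $m=0$, by (R1).

The finitely supported families $(c_g)$ for which \eqref{e:wprime} holds with some $w\in\F[A]$ form a linear space. It maps onto $(W'\cap\F[A])/(W\cap\F[A])$ by $(c_g)\mapsto w$. Thus (b) and (c) follow from Lemma~\ref{l:count}.

For (a), let $w\in W'$ and take $A=\supp w$ and $N=|w|$. Then $|\cS|\le|w|$ and $|w'|\le(1+3|E|)|w|$. So $C'=2t+2\ell+1+C(1+3|E|)$ works.
\end{proof}

\section{A random family of actions}\label{s:constr}

In this section and the next, $G$ is non-amenable and $p,\delta$ are as in \eqref{e:kesten}. We first describe the construction in terms of its parameters, and then choose them.

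\subsection{Edges and relators}
The parameters of \emph{level} $j\ge2$ are integers $q_j$, $r_j$ and radii $\ell_{j,1}\le\dots\le\ell_{j,j-1}=:\ell_j$. Put $b_1=1$ and
\begin{gather*}
K_j=q_j^2,\qquad b_j=2pq_j,\qquad M_j=2^{b_j},\qquad \beta_j=b_1+\dots+b_{j-1},\\
E_{j,k}=B(\ell_{j,k}),\qquad E_j=B(\ell_j),\qquad \ep_j=2^{-j}.
\end{gather*}
The phase space and the parameter space are
\[
\Omega=\prod_{k\ge1}(\F^{b_k})^G,\qquad
\Theta=\prod_{j\ge2}(\supp\rho_j)^{K_j},\qquad P=\bigotimes_{j\ge2}\rho_j^{\otimes K_j}.
\]
We write $x=(x_k)_{k\ge1}\in\Omega$ and call $x_k$ the \emph{$k$th field}. Its $b_k$ \emph{coordinates} are elements of $\F^G$. We write $\theta=(\tau_{j,a})\in\Theta$, and $\theta_{<j}$ for the part of $\theta$ of level less than $j$. Dependence on $\theta$ is usually suppressed.

\medskip\noindent\textbf{Edges.} Identify $\F^{pq_j}$ with a finite field, in which we fix distinct elements $\zeta_1,\dots,\zeta_{K_j}$. For a \emph{label} $\omega=(\omega',\omega'')\in\F^{b_j}$ set
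\[
\sigma_{j,a}(\omega)=\sigma^{(q_j)}(\omega'+\zeta_a\omega''),\qquad s_{j,a}(\omega)=\sigma_{j,a}(\omega)\,\tau_{j,a}.
\]
For uniform $\omega$ and $a\neq b$, the elements $\omega'+\zeta_a\omega''$ and $\omega'+\zeta_b\omega''$ are independent and uniform. By \eqref{e:kesten}, whatever the $\tau_{j,a}$ are,
\begin{equation}\label{e:spec}
\text{the distribution of }s_{j,a}(\omega)^{-1}s_{j,b}(\omega)\text{ has norm at most }M_j^{-2\delta}.
\end{equation}
Let $t_j$ be such that $s_{j,a}(\omega)\in B(t_j)$ for all $\theta,a,\omega$. Put $T_j=2t_j+r_j$ and $T_1=1$.

Given $x\in\Omega$, the edge of level $j$ based at $g\in G$ has its ports at
\[
h_{g,a}=g\,s_{j,a}(x_j(g)),\qquad a=1,\dots,K_j.
\]
It is \emph{kept} if it lies on no $r_j$-cycle of edges of level $j$. The kept edges have no $r_j$-cycle. Note that the base points of consecutive edges of an $r_j$-cycle are at distance at most $T_j$.

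\medskip\noindent\textbf{Codes.} Fix a subspace $\Gamma_j\subset(\F^{E_j})^{K_j}$ whose projection to any seven blocks is onto, with
\[
\dim\Gamma_j\le7\,(|E_j|+\lceil\log_2K_j\rceil).
\]
For instance, evaluate the polynomials of degree less than $7$, over the field of degree $|E_j|+\lceil\log_2K_j\rceil$ over $\F$, at $K_j$ distinct points. Then apply to each value a fixed linear surjection onto $\F^{E_j}$. A non-zero element of the annihilator $\Gamma_j^\perp\subset\F[E_j]^{K_j}$ has at least eight non-zero blocks.

For each subspace $U\subset\F[E_{j,k}]$ fix a set $I(U)\subset E_{j,k}$ with $\F[E_{j,k}]=U\oplus\F[I(U)]$. Restriction to $I(U)$ is then a bijection from $U^\perp\subset\F^{E_{j,k}}$ onto $\F^{I(U)}$.

\medskip\noindent\textbf{Relators.} For each $k\ge1$ we define increasing sets of relators $\cR^k_n=\cR^k_n(x)$, with spans $W^k_n$. They are empty for $n\le k$. Let $j>k$ and suppose that $\cR^k_{j-1}$ is defined. For $h\in G$ put
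\[
U_{j,k}(h)=\{u\in\F[E_{j,k}]:\ hu\in W^k_{j-1}\}.
\]
To each kept edge $g$ of level $j$ attach the space
\[
\cC_g=\big\{(h_{g,a}c_a)_a:\ c\in\Gamma_j^\perp,\ c_a\in\F[I(U_{j,k}(h_{g,a}))]\text{ for all }a\big\}.
\]
It satisfies (R1) and (R2) with respect to $W^k_{j-1}$. Let $\cR^k_j=(\cR^k_{j-1})'$, as in Section~\ref{s:lin}, and let $W^k_\infty=\bigcup_nW^k_n$. The space $W^k_n(x)$ depends only on $x_{>k}=(x_i)_{i>k}$, and $W^k_n(gx)=gW^k_n(x)$.

For $1\le n\le\infty$, call an invariant probability measure on $\Omega$ \emph{$n$-admissible} if for every $k$, conditionally on $x_{>k}$, the coordinates of $x_k$ are independent and Haar distributed on the compact group $(W^k_n)^\perp\subset\F^G$. In that case, for finite $A$,
\begin{equation}\label{e:haar}
\text{given $x_{>k}$, the restriction $x_k|_A$ is uniform on }\big((W^k_n\cap\F[A])^\perp\big)^{b_k}.
\end{equation}
For finite $n$ there is exactly one such measure. The fields $x_k$ with $k\ge n$ are independent and uniform, and $x_{n-1},\dots,x_1$ are then drawn in this order.

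\subsection{Choice of the parameters}
Suppose that the levels below $j$ have been chosen. Suppose also that, for every $i<j$, the sets $\cR^k_i(x)$ are tame with a constant $C_i$ independent of $k$, $x$ and $\theta$.

\medskip\noindent\textbf{Step 1: the windows.} We claim that for every $\ell$ there is $\ell'$ such that $W^k_{j-1}\cap\F[B(\ell)]$ is determined by $\theta_{<j}$ and by the label and status (kept or not) of the edges of levels $k+1,\dots,j-1$ based in $B(\ell')$. Indeed, by Lemma~\ref{l:tame}(a), this space is determined by the relators supported in a larger ball. A relator of level $i$ in that ball comes from an edge based at bounded distance. The space $\cC_g$ of this edge is determined by its label, its status, and the spaces $U_{i,k}$ at its ports. These involve only lower levels, so the claim follows by induction on the level.

Choose $\ell_{j,1}\ge j$, with $\ell_{j,1}\ge\ell_{j-1}$ if $j>2$. Suppose that $\ell_{j,k}$ is chosen and $k<j-1$. By Fano's inequality, there is $0<e_{j,k}\le\ep_j/j$ such that any two random subspaces $V,V'$ of $\F[E_{j,k}]$ which differ with probability at most $e_{j,k}$ satisfy $H(V\mid V')\le\ep_j/j$. Take $\ell'$ from the claim for $\ell=\ell_{j,k}$. Choose $m_0$ with $j\,|B(\ell')|\,2^{-m_0}\le e_{j,k}$, and put
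\[
\ell_{j,k+1}=\ell_{j,k}+\ell'+m_0\max_{i<j}T_i.
\]
Let $O_{j,k}\subset\Omega$ be the set where some edge of a level $i$ with $k<i<j$, based in $B(\ell')$, lies on an $r_i$-cycle of length greater than $m_0$. This set is open. Outside it, the status of each of these edges is decided by the cycles of length at most $m_0$. Hence there is a subspace $\widehat U_{j,k}\subset\F[E_{j,k}]$ such that
\begin{equation}\label{e:local}
\begin{gathered}
\widehat U_{j,k}\text{ is a function of }\theta_{<j}\text{ and }(x_i|_{E_{j,i}})_{k<i<j},\\
U_{j,k}(1)=\widehat U_{j,k}\quad\text{outside }O_{j,k}.
\end{gathered}
\end{equation}
For $k=j-1$ we have $U_{j,k}=0$, and we put $\widehat U_{j,k}=0$, $O_{j,k}=\emptyset$ and $e_{j,k}=0$.

\medskip\noindent\textbf{Step 2: the radius $r_j$.} Put
\[
L_j=\Big\lceil\frac{6|E_j|}{\delta\ep_j}\Big\rceil,\quad
R_j=\ell_j+2L_j\max_{i<j}T_i,\quad
\kappa_j=\frac{\ep_j}{\beta_j|E_j|},\quad
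\eta_j=\frac{\kappa_j}{4|E_j|}.
\]
Let $r_j$ be given by Proposition~\ref{p:key} for $C_{j-1},\ell_j,R_j,\eta_j$.

\medskip\noindent\textbf{Step 3: the size $q_j$.} Take $q_j\ge j$ so large that $2\ep_j^{-2}\le K_j\le2^{pq_j}$ and
\begin{align}
K_j^2\,|B(r_j)|\,M_j^{-\delta}&\le\frac{\ep_j\kappa_j}{8|E_j|},\label{e:P1}\\
2\ln\big(2M_j|\Gamma_j|^{\beta_j}\big)&\le\ep_j^2K_j.\label{e:P2}
\end{align}
This is possible because $K_j=q_j^2$, while $\ln M_j$ is linear in $q_j$ and $\ln|\Gamma_j|=O(\log q_j)$. Proposition~\ref{p:key}(a) now provides $C_j$, and the induction continues. None of the parameters depends on $\theta$.

\subsection{Few edges are discarded}
The following lemma holds for every $x$ and $\theta$.

\begin{lemma}\label{l:rank}
Let $k\ge1$ and $n\le\infty$, and let $A\subset G$ be finite.
\begin{enumerate}[(a)]
\item If $k<j\le n$ and $A$ is covered by two balls of radius $\ell_j$, then $W^k_n\cap\F[A]=W^k_{j-1}\cap\F[A]$. In particular, $W^k_n$ contains no non-zero $w$ with $|w|\le2$.
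\item If $A$ is $T_k$-connected, then $\dim(W^k_n\cap\F[A])\le\delta|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply Proposition~\ref{p:key}(b) at each level $i\ge j$, noting that $R_i\ge\ell_j$. For the last assertion take $j=k+1$.

(b) Let $j>k$. In the connected graph on $A$, choose a maximal set of vertices at mutual graph distance more than $2L_j$, and let $N$ be its size. The balls of radius $R_j$ about these vertices cover $A$. If $N=1$, level $j$ does not increase the dimension. If $N>1$, the graph balls of radius $L_j$ about them are disjoint and have more than $L_j$ elements each, so $N\le|A|/L_j$. Level $j$ then increases the dimension by at most $6N|E_j|\le\delta\ep_j|A|$. Sum over $j$.
\end{proof}

By (a) and \eqref{e:haar}, under any admissible measure the labels $x_k(g)$, $g\in G$, are uniform and pairwise independent. Part (b) is the substitute for full independence.

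\begin{lemma}\label{l:cycles}
Under any admissible measure, a given edge of level $j$ lies on an $r_j$-cycle of length $m$ with probability at most $(\ep_j/2)^m$. In particular, it is kept with probability at least $1-\ep_j$, and $O_{j,k}$ has measure at most $e_{j,k}$.
\end{lemma}
\begin{proof}
We drop the index $j$. Consider a cycle $g_1=1,g_2,\dots,g_m$ with labels $\omega_i=x_j(g_i)$. There are $u_i\in B(r)$ such that
\[
g_{i+1}\,s_{a_{i+1}}(\omega_{i+1})=g_i\,s_{b_i}(\omega_i)\,u_i .
\]
So the data $(a_i,b_i,u_i,\omega_i)_i$ determine the points $g_i$, and they satisfy
\[
\prod_{i=1}^ms_{a_i}(\omega_i)^{-1}s_{b_i}(\omega_i)\,u_i=1.
\]
There are at most $(K^2|B(r)|)^m$ choices of $(a_i,b_i,u_i)_i$. For each of them, by \eqref{e:norm} and \eqref{e:spec}, at most $M^{(1-2\delta)m}$ sequences of labels solve this equation. The points $g_i$ are distinct and form a $T_j$-connected set. By Lemma~\ref{l:rank}(b) and \eqref{e:haar}, the field $x_j$ takes prescribed values on this set with probability at most $M^{-(1-\delta)m}$. The total probability is therefore at most $(K^2|B(r)|M^{-\delta})^m$, and we use \eqref{e:P1}. The remaining assertions follow by summing over $m$.
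\end{proof}

\subsection{The limit measure}
Put $\xi_j(x)=(x_k|_{E_{j,k}})_{k<j}$. Then $\xi_j$ is a function of $\xi_{j+1}$, and every cylinder function is a function of some $\xi_j$. Call $h\in G$ \emph{$j$-regular} if $h^{-1}x\notin\bigcup_kO_{j,k}$. Under an admissible measure this fails with probability at most $\ep_j$.

We define a map $\Phi_j$ from $(\F^{E_j})^{\beta_j}$ to the set of possible values of $\xi_j$. An argument $\gamma$ consists of one element of $\F^{E_j}$ for each coordinate of each field $k<j$. We build patterns on $E_{j,k}$ for $k=j-1,\dots,1$, in this order. At step $k$, compute $U=\widehat U_{j,k}$ from the patterns already built. For each coordinate of field $k$, take the unique element of $U^\perp$ which agrees on $I(U)$ with the corresponding entry of $\gamma$. By \eqref{e:local}, the map $\Phi_j$ depends on $\theta$ only through $\theta_{<j}$.

\begin{lemma}\label{l:code}
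Let $x$ be distributed according to an $n$-admissible measure, where $j\le n\le\infty$.
\begin{enumerate}[(a)]
\item On an extension of the probability space there is a uniform $\gamma\in(\F^{E_j})^{\beta_j}$, independent of $x_{\ge j}$, such that $\xi_j(x)=\Phi_j(\gamma)$ whenever $1$ is $j$-regular.
\item Almost surely, if the edge of level $j$ based at $1$ is kept, there is $(\gamma_a)_{a\le K_j}\in\Gamma_j^{\beta_j}$ such that $\xi_j(h_{1,a}^{-1}x)=\Phi_j(\gamma_a)$ for every $a$ for which $h_{1,a}$ is $j$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U=U_{j,k}(1)$. By Lemma~\ref{l:rank}(a) and \eqref{e:haar}, given $x_{>k}$, the restrictions to $E_{j,k}$ of the coordinates of $x_k$ are independent and uniform on $U^\perp$. Let the corresponding entries of $\gamma$ agree with them on $I(U)$, and fill the rest of $E_j$ with fresh uniform bits. These entries are uniform given $x_{>k}$ and the entries for the higher fields. If $1$ is regular, then $\xi_j(x)=\Phi_j(\gamma)$ by \eqref{e:local} and downward induction on $k$.

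(b) Let $z$ be a coordinate of $x_k$, where $k<j$. Put $U_a=U_{j,k}(h_{1,a})$. Since $z$ annihilates $W^k_j$, the array $(z(h_{1,a}e))_{a,\,e\in I(U_a)}$ annihilates every element of $\Gamma_j^\perp$ supported on its index set. By duality, it is the restriction of an element of $\Gamma_j$. Moreover, $e\mapsto z(h_{1,a}e)$ belongs to $U_a^\perp$. Collect these elements of $\Gamma_j$ for all $z$ and $k$, and conclude as in (a).
\end{proof}

\begin{proposition}\label{p:limit}
For every $\theta$ there is a unique $\infty$-admissible measure $\mu_\theta$, and it depends continuously on $\theta$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:code}(a), under any $n$-admissible measure with $n\ge j$, the law of $\xi_j$ is within $\ep_j$ in total variation of a law which depends only on $\theta_{<j}$. This gives uniqueness and continuity. It also shows that the $n$-admissible measures $\mu_n$ converge to an invariant measure $\mu$. We check that $\mu$ is $\infty$-admissible.

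For $v\in\F[G]^{b_k}$ put $\chi_v(x)=(-1)^{\langle v,x_k\rangle}$. An invariant measure is $n$-admissible if and only if
\begin{equation}\label{e:fourier}
\E[\chi_vF]=\E\big[\one\{v\in(W^k_n)^{b_k}\}\,F\big]
\end{equation}
for all $k$, all $v$, and all cylinder functions $F$ of $x_{>k}$. Take $j>k$ so large that $v$ is supported in $E_{j,k}$. For $j\le n\le\infty$, by Lemma~\ref{l:rank}(a) and \eqref{e:local}, the event in \eqref{e:fourier} coincides outside $O_{j,k}$ with the cylinder event $\{v\in\widehat U_{j,k}^{\,b_k}\}$. Since $O_{j,k}$ is open, $\mu(O_{j,k})\le\liminf_n\mu_n(O_{j,k})\le\ep_j$. Letting first $n\to\infty$ and then $j\to\infty$, we obtain \eqref{e:fourier} for $\mu$ and $n=\infty$.
\end{proof}

\section{The systems $X_\theta$ are uniformly mixing}

In this section we prove Theorem~\ref{t:family}(a). Fix $\theta$. Expectations and entropies refer to $\mu_\theta$. For $g\ne1$ we have $\mu_\theta\{x_k(g)=x_k(1)\}=2^{-b_k}\to0$ as $k\to\infty$, so $X_\theta$ is free.

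\begin{proposition}\label{p:um}
The system $X_\theta$ is uniformly mixing.
\end{proposition}
\begin{proof}
Let $A$ be finite and $i>k$. The labels of level $i$ are uniform. Applying \eqref{e:norm} and \eqref{e:spec} to the set $AB(r_i)$, we get for the edges of level $i$
\[
\E Z_{r_i}(A)\le K_i^2M_i^{-2\delta}|B(r_i)|\,|A|.
\]
By Proposition~\ref{p:key}(c), \eqref{e:P1} and the choice of $\eta_i$,
\begin{equation}\label{e:incr}
\E\big[\dim(W^k_i\cap\F[A])-\dim(W^k_{i-1}\cap\F[A])\big]\le\kappa_i|A|.
\end{equation}

Fix $j$, and let $A$ be sufficiently separated, in terms of $j$ only. For $k<j$, apply Lemma~\ref{l:split} to $\cR^k_{j-1}$ with $\eta=\ep_j/\beta_j$, and apply \eqref{e:incr} to $AE_{j,k}$ for all $i\ge j$. Since $\sum_{i\ge j}\kappa_i|E_j|\le2\ep_j/\beta_j$, we obtain
\[
\E\dim(W^k_\infty\cap\F[AE_{j,k}])\le|A|\big(\E\dim U_{j,k}(1)+3\ep_j/\beta_j\big).
\]
Put $H_j=\sum_{k<j}b_k\big(|E_{j,k}|-\E\dim U_{j,k}(1)\big)$, and regard $\xi_j$ as a partition. The chain rule and \eqref{e:haar} give
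\[
H(\xi_j^A)\ge\sum_{k<j}H\big(x_k|_{AE_{j,k}}\bigm|x_{>k}\big)\ge|A|\,(H_j-3\ep_j).
\]
On the other hand, by the chain rule, \eqref{e:local} and the choice of $e_{j,k}$,
\[
H(\xi_j)\le\sum_{k<j}\Big(H\big(U_{j,k}(1)\bigm|\widehat U_{j,k}\big)+H\big(x_k|_{E_{j,k}}\bigm|U_{j,k}(1)\big)\Big)\le\ep_j+H_j.
\]
Thus $|A|H(\xi_j)-H(\xi_j^A)\le4\ep_j|A|$. The left-hand side is the relative entropy of a joint law with respect to the product of its marginals. It therefore does not increase when $\xi_j$ is replaced by a coarser partition $\alpha'$.

Given a finite partition $\alpha$ and $\ep>0$, choose $j$ and such an $\alpha'$ with $4\ep_j\le\ep$ and $H(\alpha|\alpha')+H(\alpha'|\alpha)\le\ep$. Then
\[
H(\alpha^A)\ge H(\alpha'^A)-|A|H(\alpha'|\alpha)\ge|A|\,(H(\alpha)-2\ep).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:leb}
The system $X_\theta$ has countable Lebesgue spectrum.
\end{proposition}
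\begin{proof}
Let $\cF_k$ be the $\sigma$-algebra generated by $x_{\ge k}$. By Lemma~\ref{l:code}(a), $\E[f|\cF_j]\to\E f$ in $L^1$ for every cylinder function $f$. So $\bigcap_k\cF_k$ is trivial, and $L^2_0$ is the direct sum of the spaces $L^2(\cF_k)\ominus L^2(\cF_{k+1})$.

Write $V=(W^k_\infty)^{b_k}$. By \eqref{e:fourier}, the $k$th of these spaces is spanned by the functions
\[
u=\chi_v\,F\,\one\{v\notin V\},\qquad v\in\F[G]^{b_k},\quad F\in L^\infty(\cF_{k+1}).
\]
The conditional expectation of $u\cdot\overline{u(g^{-1}\,\cdot\,)}$ given $\cF_{k+1}$ vanishes unless $v\notin V$ and $v+gv\in V$. Choose $j>k$ such that $v$ is supported in $E_j$. By Lemma~\ref{l:rank}(a) and Lemma~\ref{l:split} with $\eta<1/2$, for all $g$ outside a fixed finite set,
\[
W^k_\infty\cap\F[E_j\cup gE_j]=(W^k_\infty\cap\F[E_j])\oplus(W^k_\infty\cap\F[gE_j]).
\]
For such $g$, the relation $v+gv\in V$ implies $v\in V$. So the positive definite function associated with $u$ has finite support. By Godement's theorem \cite[13.8.6]{Di}, $u$ generates a subrepresentation of $\lambda_G$. Hence $L^2_0$ embeds in the countable multiple of $\lambda_G$.

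Conversely, let $z_k$ be the first coordinate of $x_k$. By Lemma~\ref{l:rank}(a) and \eqref{e:haar}, the functions $(-1)^{z_k(g)}$, for $k\ge1$ and $g\in G$, are orthonormal and have mean zero. They span a countable multiple of $\lambda_G$. Two unitary representations which embed in each other are equivalent.
\end{proof}

\section{$Erg(G)^\perp$ contains a free system}

We first check that the ports of an edge sample any joining correctly. In this section we abbreviate $K=K_j$, $s_a=s_{j,a}(x_j(1))$ and $\sigma_a=\sigma_{j,a}(x_j(1))$.

\begin{lemma}\label{l:transport}
Let $\lambda$ be a joining of $X_\theta$ with a system $Y$, and let $u$ be a measurable function on $\Omega\times Y$ with $|u|\le1$. Then
\[
\Big|\int\frac1K\sum_au(s_a^{-1}x,s_a^{-1}y)\,d\lambda-\int u\,d\lambda\Big|\le\ep_j.
\]
The same holds with $\sigma_a$ in place of $s_a$.
\end{lemma}
\begin{proof}
Split the first integral according to the values of the $s_a$, and use the invariance of $\lambda$. It becomes $\int Du\,d\lambda$, where
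\[
D(x)=\frac1K\sum_{g\in G}N_g(x),\qquad N_g(x)=\#\{a:\ g\,s_{j,a}(x_j(g))=1\}.
\]
The variables $N_g$ are pairwise independent, and $\sum_g\E N_g=K$. By \eqref{e:norm} and \eqref{e:spec},
\[
\sum_g\E N_g^2=\sum_{a,b}\mu_\theta\{s_a=s_b\}\le K+K^2M_j^{-2\delta}.
\]
Thus $\E(D-1)^2\le K^{-1}+M_j^{-2\delta}\le\ep_j^2$. The proof for $\sigma_a$ is identical, since \eqref{e:spec} also holds when all $\tau_{j,a}$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
Only (b) remains. Let $(Y,\nu)$ be ergodic. Fix a real cylinder function $f$ on $\Omega$ and a real function $\varphi$ of mean zero on $Y$, both bounded by $1$. It is enough to show that, for $P$-a.e.\ $\theta$, we have $\int f\otimes\varphi\,d\lambda=0$ for \emph{all} joinings $\lambda$ of $X_\theta$ and $Y$. Indeed, countably many such pairs $(f,\varphi)$ detect every non-product joining.

For large $j$ we can write $f=f_j\circ\xi_j$, with $|f_j|\le1$. Put $\psi_j=\sum_\tau\rho_j(\tau)\varphi(\tau^{-1}\,\cdot\,)$ and define
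\[
\Psi_j(\theta,y)=\max_{\omega,\gamma}\Big|\frac1K\sum_{a}f_j(\Phi_j(\gamma_a))
\Big(\varphi\big(\tau_{j,a}^{-1}\sigma_{j,a}(\omega)^{-1}y\big)-\psi_j\big(\sigma_{j,a}(\omega)^{-1}y\big)\Big)\Big|.
\]
The maximum is over all $\omega\in\F^{b_j}$ and $\gamma=(\gamma_a)_a\in\Gamma_j^{\beta_j}$.

Fix $y$ and $\theta_{<j}$. Then $\Phi_j$ is fixed, while the $\tau_{j,a}$ are independent with law $\rho_j$. For each pair $(\omega,\gamma)$ the $K$ summands are independent and centred, and each ranges in an interval of length at most $2$. By Hoeffding's lemma, the expected maximum of the absolute values of $N$ such averages is at most $\sqrt{2\ln(2N)/K}$. Here $N=M_j|\Gamma_j|^{\beta_j}$, so \eqref{e:P2} gives $\iint\Psi_j\,d\nu\,dP\le\ep_j$. As $\sum_j\ep_j<\infty$,
\begin{equation}\label{e:as}
\int\Psi_j(\theta,y)\,d\nu(y)\longrightarrow0\qquad\text{for $P$-a.e.\ }\theta.
\end{equation}

Fix such a $\theta$, and let $\lambda$ be any joining of $X_\theta$ and $Y$. By Lemma~\ref{l:transport},
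\[
\Big|\int f\otimes\varphi\,d\lambda\Big|\le\ep_j+\int\Big|\frac1K\sum_af(s_a^{-1}x)\,\varphi(s_a^{-1}y)\Big|\,d\lambda .
\]
The edge of level $j$ based at $1$ fails to be kept with probability at most $\ep_j$. By Lemma~\ref{l:transport}, the expected proportion of its ports which are not $j$-regular is at most $2\ep_j$. So Lemma~\ref{l:code}(b) allows us to replace the numbers $f(s_a^{-1}x)$ by $f_j(\Phi_j(\gamma_a))$, for some $\gamma\in\Gamma_j^{\beta_j}$ depending on $x$, at a cost of at most $6\ep_j$. After this replacement the integrand is at most
\[
\Psi_j(\theta,y)+\frac1K\sum_a|\psi_j(\sigma_a^{-1}y)|.
\]
By Lemma~\ref{l:transport} once more, the second term has integral at most $\|\psi_j\|_1+\ep_j$. Therefore
\[
\Big|\int f\otimes\varphi\,d\lambda\Big|\le8\ep_j+\int\Psi_j(\theta,y)\,d\nu(y)+\|\psi_j\|_1 .
\]
The right-hand side tends to $0$ by \eqref{e:as} and \eqref{e:mean}.
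\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We claim that every countably infinite $G$ has a continuous family $(X_\theta)_{\theta\in\Theta}$ of free weakly mixing systems, indexed by a compact metric space with a fully supported probability measure $P$, which satisfies property (b) of Theorem~\ref{t:family}.

For non-amenable $G$ this is Theorem~\ref{t:family}. For amenable $G$ we follow \cite[Section~5]{GW}. In the Polish space of actions, the disjoint pairs form a dense $G_\delta$ set. The free weakly mixing actions form a $G_\delta$ set \cite{Ke2}, which is dense because it contains the conjugacy class of a Bernoulli shift. The Kuratowski--Mycielski theorem \cite[Theorem~19.1]{Ke1} gives a Cantor set $\Theta$ of pairwise disjoint free weakly mixing actions. An ergodic system is disjoint from all but countably many members of a pairwise disjoint family \cite{GLR,GW}. So any fully supported non-atomic $P$ will do.

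Let $X=\int X_\theta\,dP(\theta)$, where $G$ acts trivially on $\Theta$. This system is free and its ergodic components are the $X_\theta$. Let $\lambda$ be a joining of $X$ with an ergodic system $(Y,\nu)$, and disintegrate it over $\Theta$. The $Y$-marginals of the conditional measures are invariant and average to $\nu$, so almost all of them equal $\nu$. Thus the conditional measures are joinings of $X_\theta$ and $Y$. By (b), almost all of them are product measures, and hence so is $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Use the family from the preceding proof. Part (a) is immediate.

For (b), note that $P$ has no atoms, because no $X_\theta$ is disjoint from itself. So $\Theta$ is perfect. Let $J_m\subset\Theta^m$ be the set of jointly disjoint $m$-tuples. It is a $G_\delta$ set: by compactness, the tuples having a joining at distance at least $1/n$ from product measure form a closed set (cf.\ \cite[Section~1]{GW}). Finite products of the $X_\theta$ are ergodic. By induction and Fubini's theorem, $J_m$ has full measure, and so it is dense. The Kuratowski--Mycielski theorem gives a Cantor set whose $m$-tuples of distinct points lie in $J_m$ for every $m$.

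For (c), one implication is Theorem~\ref{t:family}. If $G$ is amenable, a free uniformly mixing system has positive entropy, so it factors onto all Bernoulli shifts of small enough entropy \cite{OW}. Two such systems have a non-trivial common factor.
\end{proof}

\section{A remark on multipliers}\label{s:mult}

A class of systems is \emph{characteristic} if it is closed under factors and countable joinings. A \emph{multiplier} of $\mathcal A^\perp$ is a system all of whose joinings with members of $\mathcal A^\perp$ lie in $\mathcal A^\perp$. By \cite{BGR}, the multipliers of $Erg(\mathbb Z)^\perp$ are just the identities. For the class $Ber(G)$ of Bernoulli shifts the opposite extreme occurs. When $G$ is amenable this reflects the subadditivity of entropy. The following argument uses no entropy.

\begin{proposition}\label{p:ber}
For every countable group $G$, the class $Ber(G)^\perp$ is characteristic. In particular, each of its elements is a multiplier.
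\end{proposition}
\begin{proof}
Say that $X$ has property $(*)$ if $\E[f(x)y(1)]=0$ for every bounded $f$ and every joining of $X$ with the process $y$ of independent uniform signs on $G$. Members of $Ber(G)^\perp$ have this property.

Conversely, assume $(*)$, and let $X$ be joined with an i.i.d.\ process $z$. Let $\varphi$ be a real function of $z|_E$, with $E$ finite, of mean zero and bounded by $1$. Take an invariant random set $\Sigma\subset G$, independent of $(x,z)$, which contains $1$ with positive probability and for which the sets $gE$, $g\in\Sigma$, are disjoint. The local minima of an auxiliary i.i.d.\ field provide such a set. Given $(x,z,\Sigma)$, draw independent signs $y(g)$ with means $\one_\Sigma(g)\varphi(g^{-1}z)$. Every non-empty finite product of distinct $y(g)$ has mean zero, so these signs are independent and uniform. Hence
\[
0=\E[f(x)y(1)]=\E[\one_\Sigma(1)]\,\E[f(x)\varphi(z)],
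\]
and the joining is the product one. Thus $(*)$ characterizes $Ber(G)^\perp$.

Now let $X_1,X_2\in Ber(G)^\perp$, and consider any joining $(x_1,x_2,y)$. Let $f_1$ be a $\pm1$-valued function on $X_1$. Since $y$ is independent of $x_1$, the signs $\tilde y(g)=f_1(g^{-1}x_1)y(g)$ are again independent and uniform. For bounded $f_2$ we get
\[
\E[f_1(x_1)f_2(x_2)y(1)]=\E[f_2(x_2)\tilde y(1)]=0.
\]
The products $f_1\otimes f_2$ span a dense subspace, so every joining of $X_1$ and $X_2$ has property $(*)$. Countable joinings follow by induction and approximation, and factors by relatively independent extension.
\end{proof}

\begin{corollary}
Every countably infinite group has a free weakly mixing system $X$ such that every factor of every countable self-joining of $X$ is disjoint from all Bernoulli shifts. All free ergodic such factors have zero Rokhlin entropy. If the group is non-amenable, $X$ can be chosen uniformly mixing.
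\end{corollary}
\begin{proof}
Apply Corollary~\ref{c:main}(a), or Theorem~\ref{t:family}, to the Bernoulli shift on $[0,1]^G$, of which all Bernoulli shifts are factors. Then use Proposition~\ref{p:ber}. By Seward's theorem \cite{Se}, a free ergodic system of positive Rokhlin entropy has a non-trivial Bernoulli factor.
\end{proof}

Our examples have positive naive entropy, so they leave open Bowen's question \cite{Bo} of whether every infinite group has a free action of zero naive entropy. We also do not know whether $Erg(G)^\perp$ always contains a characteristic class larger than that of the identities, as it does for $G=\mathbb Z$ \cite{BGR}.

\end{document}
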